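\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{reminder}[1]{\smallskip\par\noindent{\bf Reminder of #1. }\em}{\par\smallskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\mathtt{[}}
\newcommand{\rb}{\mathtt{]}}
\newcommand{\nt}[1]{\mathbf{#1}}
\newcommand{\alt}{\ \ | \ \ }
\newcommand{\pop}{\mathit{Pop}}
\newcommand{\nb}{\mathit{Nbr}}

\title{If Twelve Rules are Easy to Parse, \\ Cliques are Easy to Find}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abboud, Backurs and Vassilevska Williams (FOCS'15) constructed a fixed context-free grammar such that recognizing its strings of length $n$ in $T(n)$ time solves $k$-Clique in $O(T(n^{k/3+1}))$ time. Their theorem is the standard evidence that Valiant's parser is hard to beat.

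We give a simpler proof. For $k$ divisible by $3$, the case treated by the original argument, we write down two bit vectors for each $(k/3)$-clique and parse the result with a grammar of three nonterminals and twelve rules. The analysis takes three short paragraphs. A short supplement gives the same bound for the other values of $k$, so the theorem is obtained for every $k\geq 3$, with no hidden logarithmic factor.
\end{abstract}

\section{Introduction}

Context-free grammars (CFGs) are the usual way to describe the syntax of programs, and a common way to describe that of natural language. A CFG $\mathcal{G}$ has finitely many terminals, nonterminals and rules, and each rule rewrites one nonterminal as a string of terminals and nonterminals. The \emph{CFG recognition} problem asks whether a given string of $n$ terminals can be derived from the start symbol $\nt{S}$. We are interested in its complexity when $\mathcal{G}$ is fixed and only the string grows.

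Dynamic programming solves the problem in $O(n^3)$ time \cite{Younger,Earley}. Valiant \cite{Valiant} brought the exponent down to $\omega$, the exponent of matrix multiplication. In the other direction, Lee \cite{Lee} reduced Boolean matrix multiplication to parsing, using a grammar much larger than the string. Abboud, Backurs and Vassilevska Williams \cite{ABV} obtained a tight reduction for a fixed grammar by starting from $k$-Clique, the problem of deciding whether a graph has $k$ pairwise adjacent nodes.

Their grammar has $13$ nonterminals and $38$ rules. Their string is assembled from binary node names and adjacency lists, which are repeated in two different orders so that all pairs of nodes get compared, and then packed into three types of clique gadgets. Bringmann and Wellnitz \cite{BW} carried these gadgets over to tree-adjoining grammars. A different reduction, designed for compressed strings, appears in \cite{ABBK}, but its grammar grows with the graph. Recently, Nogami, Nakamura and Terauchi \cite{NNT} adapted the approach of \cite{ABV} to an intermediate problem, \emph{Dyck Selection}, which is based on Greibach's hardest context-free language \cite{Greibach}.

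The question behind this paper is: \emph{how little machinery does the reduction need?}

\paragraph{Main Result}
We give a direct and self-contained proof of the main theorem of \cite{ABV}.

\begin{theorem}[\cite{ABV}]
\label{thm:cfg}
There is a fixed CFG $\mathcal{G}$ with the following property. If strings of length $n$ can be recognized for $\mathcal{G}$ in $T(n)$ time, then for every $k\geq 3$, a combinatorial reduction solves $k$-Clique on $n$-node graphs in $O\left(T\left(n^{k/3+1}\right)\right)$ time.
\end{theorem}

Thus, for large $k$, a recognizer with exponent below $\omega$ would beat the $n^{\omega k/3}$ clique algorithm of Ne\v{s}et\v{r}il and Poljak \cite{NP}, and a combinatorial recognizer with exponent below $3$ would give a combinatorial clique algorithm polynomially faster than exhaustive search. The theorem itself is unconditional, and we use no conjecture about the hardness of $k$-Clique.

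The proof in \cite{ABV} (we refer to the arXiv version) is written for $k$ divisible by $3$, and the node names add a factor of $\log n$ to the length of its string. All of that proof is replaced by Section~\ref{sec:cfg}, which also avoids the extra factor. Section~\ref{sec:all} is needed only to reach the stated bound when $3$ does not divide $k$.

\paragraph{Proof Outline}
As in \cite{NP}, we look for three cliques of size $k/3$ that are completely joined to each other. As in \cite{ABV}, the grammar picks three places in a list of cliques and compares them in pairs, with two comparisons nested inside the third. The simplification is in what gets compared. We compute the common neighborhood of each clique in advance and store it as a bit vector. Comparing two cliques is then a single orthogonality test, which is done by a palindrome grammar with slightly altered rules. Node names, adjacency lists and repetitions all disappear. Since the test is symmetric, one gadget serves all three cliques and one nonterminal performs all three comparisons.

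Expressing set conditions by orthogonality is a standard device (see \cite{Williams}), and \cite{NNT} use an orthogonal variant of Dyck Selection for their reduction from Orthogonal Vectors. The ``choices'' of Section~\ref{sec:all} are a nested form of the selection mechanism of \cite{Greibach,NNT}.

\paragraph{Notation and Preliminaries}
The input graph $G=(V,E)$ is simple and undirected, with $|V|=n$, and $k$ is a constant. As usual, $T$ is nondecreasing and at least linear. Let $\mathcal{C}_q$ be the set of $q$-cliques of $G$. For a clique $t$, let $N(t)$ be the set of nodes adjacent to \emph{every} node of $t$; it is disjoint from $t$. Cliques $s$ and $t$ are \emph{compatible} if $s\subseteq N(t)$. Equivalently, they are disjoint and their union is a clique, so compatibility is symmetric.

The empty string is $\eps$, and $x^R$ is the reverse of $x$. For $x,y\in\{0,1\}^n$ we write $x\perp y$ if no position holds a $1$ in both. We write $\nt{A}\implies z$ if the nonterminal $\nt{A}$ derives $z$. Our grammars can be put in Chomsky normal form, if desired, at constant size.

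\section{Clique to CFG Recognition}
\label{sec:cfg}

In this section $k=3q$. Then $G$ has a $k$-clique iff $\mathcal{C}_q$ contains three pairwise compatible cliques.

\paragraph{The string.}
Let $t_1,\dots,t_m$ be the cliques in $\mathcal{C}_q$. Let $x_i\in\{0,1\}^n$ be the indicator vector of $t_i$, and let $y_i\in\{0,1\}^n$ be the indicator vector of $V\setminus N(t_i)$. Hence $x_i\perp y_j$ iff $t_i$ and $t_j$ are compatible. The $i^{th}$ \emph{gadget} is $\lb\, y_i^R\,\$\,x_i\,\rb$, and the string consists of the gadgets in order:
\[
w \ = \ \lb\, y_1^R\,\$\,x_1\,\rb\ \ \lb\, y_2^R\,\$\,x_2\,\rb\ \cdots\ \lb\, y_m^R\,\$\,x_m\,\rb .
\]
It has length $(2n+3)m=O(n^{q+1})$, and enumerating all sets of $q$ nodes produces it in $O(n^{q+1})$ time.

\paragraph{The grammar.}
There are twelve rules:
\begin{align*}
\nt{S} &\ \to\ \nt{W}\ \lb\ \nt{M}\ \rb\ \nt{W}\\
\nt{M} &\ \to\ 0\,\nt{M}\,0 \alt 0\,\nt{M}\,1 \alt 1\,\nt{M}\,0 \alt \$\ \nt{M}\ \$\ \nt{M}\ \$ \alt \rb\ \nt{W}\ \lb\\
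\nt{W} &\ \to\ \eps \alt \sigma\,\nt{W} \qquad\qquad \text{for } \sigma\in\{\,0,\ 1,\ \$,\ \lb,\ \rb\,\}.
\end{align*}
Note that $\nt{W}$ derives every string over these five terminals. We will see that the parses of $w$ look like this:
\[
\cdots\ \lb\ \overbrace{y_i^R\ \$\ \underbrace{x_i\ \rb\ \cdots\ \lb\ y_j^R}_{\nt{M}}\ \$\ \underbrace{x_j\ \rb\ \cdots\ \lb\ y_l^R}_{\nt{M}}\ \$\ x_l}^{\nt{M}}\ \rb\ \cdots
\]

\paragraph{The proof.}
We first check that $\nt{M}$ tests orthogonality.

\begin{lemma}
\label{lem:peel}
For $x,y\in\{0,1\}^n$ and any string $z$, we have $\nt{M}\implies x\,z\,y^R$ iff $x\perp y$ and $\nt{M}\implies z$.
\end{lemma}

\begin{proof}
A derivation from $\nt{M}$ of a string that begins with a bit must start with one of the first three rules for $\nt{M}$. These rules strip one bit from each end, and they allow every pair of bits except $(1,1)$. Apply this observation $n$ times.
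\end{proof}

For $i<j$, let $w_{ij}$ be the part of $w$ strictly between the $\$$ of gadget $i$ and the $\$$ of gadget $j$.

\begin{claim}
\label{cl:pair}
$\nt{M}\implies w_{ij}$ iff $t_i$ and $t_j$ are compatible.
\end{claim}

\begin{proof}
We have $w_{ij}=x_i\,z\,y_j^R$, where $z$ begins with $\rb$ and ends with $\lb$. The rule $\nt{M}\to\rb\,\nt{W}\,\lb$ derives $z$, so by Lemma~\ref{lem:peel} the only remaining condition is $x_i\perp y_j$.
\end{proof}

\begin{claim}
\label{cl:main}
$\nt{S}\implies w$ iff $G$ has a $3q$-clique.
\end{claim}

\begin{proof}
By the rule for $\nt{S}$, we have $\nt{S}\implies w$ iff, for some $i\leq l$, $\nt{M}$ derives the string strictly between the $\lb$ of gadget $i$ and the $\rb$ of gadget $l$. This string is $y_i^R\,z\,x_l$, where $z$ runs from the $\$$ of gadget $i$ to the $\$$ of gadget $l$, inclusive. By Lemma~\ref{lem:peel}, applied to $y_i^R$ and $x_l^R$, it is derived iff $t_i,t_l$ are compatible and $\nt{M}\implies z$. Since $z$ begins with $\$$, its derivation can only start with $\nt{M}\to\$\,\nt{M}\,\$\,\nt{M}\,\$$, and the middle $\$$ must belong to a gadget $j$ with $i<j<l$. So $\nt{M}\implies z$ iff $\nt{M}$ derives both $w_{ij}$ and $w_{jl}$ for some such $j$. By Claim~\ref{cl:pair}, we conclude that $\nt{S}\implies w$ iff there are $i<j<l$ such that $t_i,t_j,t_l$ are pairwise compatible. Compatible cliques are distinct and compatibility is symmetric, so requiring $i<j<l$ loses nothing.
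\end{proof}

This completes the reduction for $k$ divisible by $3$.

\section{Other Clique Sizes to CFG Recognition}
\label{sec:all}

Now let $k=3q+r$ with $q\geq 1$ and $r\in\{1,2\}$. Rounding $k$ up would give a string of length about $n^{q+2}$, while Theorem~\ref{thm:cfg} allows only $n^{q+1+r/3}$. To save the difference, we describe the search for a clique as a short stack program.

A \emph{program} is a concatenation of zero or more instructions acting on a stack of bits. The instructions $0$ and $1$ push that bit. The instructions $0'$ and $1'$ pop that bit, and fail if it is not on top. The only other instruction is a \emph{choice} among $m\geq 0$ programs,
\[
\bigvee_{i=1}^m P_i \ = \ \langle\,\#\,P_1\,\#\,P_2\,\#\cdots\#\,P_m\,\#\,\rangle ,
\]
which runs any one $P_i$, and fails if $m=0$. We call the $m+1$ displayed symbols $\#$ the \emph{separators} of this choice. A program \emph{succeeds} if some run takes the empty stack to the empty stack without failing. The following rules recognize success.
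\begin{align*}
\nt{D} &\ \to\ \eps \alt \nt{D}\,\nt{D} \alt 0\,\nt{D}\,0' \alt 1\,\nt{D}\,1' \alt \langle\ \nt{U}\ \# \alt \#\ \nt{U}\ \rangle\\
\nt{U} &\ \to\ \eps \alt \nt{U}\,\nt{U} \alt \langle\ \nt{U}\ \rangle \alt 0 \alt 1 \alt 0' \alt 1' \alt \#
\end{align*}

\begin{lemma}
\label{lem:prog}
A program $P$ succeeds iff $\nt{D}\implies P$.
\end{lemma}

\begin{proof}
The first four rules for $\nt{D}$ generate the Dyck words over $0,1,0',1'$, which are exactly the successful programs without choices. The nonterminal $\nt{U}$ generates the strings in which $\langle$ and $\rangle$ are balanced. Call a string a \emph{skip} if it comes from one of the last two rules for $\nt{D}$. The rule $\nt{D}\to\nt{D}\,\nt{D}$ lets us insert skips anywhere in a Dyck word. Hence $\nt{D}\implies P$ iff erasing some disjoint skips from $P$ leaves a Dyck word.

Because its interior is balanced, a skip in $P$ extends from a bracket of some choice to a separator of the \emph{same} choice. Consider an outermost choice among $P_1,\dots,P_m$. The skips of choices nested in it stay inside the individual $P_i$. So its brackets and separators must all be erased by its own two skips, one at each bracket. This happens iff these two skips leave exactly one $P_i$ between them, and any $P_i$ can be left in this way. By induction on the nesting depth, the words over $0,1,0',1'$ obtainable by erasing skips are exactly those obtained by resolving the choices of $P$.
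\end{proof}

\subsection{The Reduction}

Let $p=q+r-1$, so that $k=p+1+2q$. We look for a $p$-clique $a$, a node $v$, and $q$-cliques $b,c$ that together form a $k$-clique. The saving comes from choosing only part of the name of $v$ together with $a$, and the rest later.

\paragraph{The program.}
Add isolated nodes so that $n=2^\ell$; this at most doubles $n$. Each node $u$ now has an $\ell$-bit name $\bar u$. For a clique $t$, let $\bar t$ be the concatenation of the names of its nodes. Set $d=0$ if $r=1$, and $d=\lfloor \ell/2\rfloor$ if $r=2$.

A bit string, read as a program, pushes itself. Let $\pop(u)$ be $\bar u^R$ with every letter primed; it pops the name of $u$. The program $\nb(t)=\bigvee_{u\in N(t)}\pop(u)$ pops one name, provided that the named node is in $N(t)$. It has length $O(n\log n)$. With exponents on programs denoting repetition, define
\[
A=\bigvee_{v\in V}\Big(\pop(v)\ \nb(\{v\})^{p}\Big),\qquad
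B_e=\bigvee_{b\in\mathcal{C}_q}\Big(\nb(b)^{p+1}\ e\ \bar b\Big),\qquad
C=\bigvee_{c\in\mathcal{C}_q}\nb(c)^{p+1+q},
\]
\[
P\ =\ \Bigg(\bigvee_{a\in\mathcal{C}_p,\ h\in\{0,1\}^{\ell-d}}(\bar a\,h)^3\Bigg)\ \Bigg(\bigvee_{e\in\{0,1\}^{d}} e\ A\ e\ B_e\Bigg)\ C .
\]
The length of $P$, and the time to write it, is
\[
O\Big(\big(n^{p+1}2^{-d}+2^d\,n^{q+1}\big)\log n\Big).
\]
This is $O(n^{q+1}\log n)$ for $r=1$ and $O(n^{q+3/2}\log n)$ for $r=2$. In both cases it is $O(n^{k/3+1})$.

\paragraph{The proof.}
It remains to follow the stack, which we write with its top on the right.

\begin{claim}
\label{cl:rest}
$P$ succeeds iff $G$ has a $k$-clique.
\end{claim}

\begin{proof}
Suppose that a run chooses $a,h,e,b,c$, and let $v$ be the node with $\bar v=he$. The first choice leaves $\bar a h\,\bar a h\,\bar a h$ on the stack. Pushing $e$ puts $\bar a\,\bar v$ on top. Then $A$ has to choose $v$, and it can remove $\bar a\,\bar v$ iff $a\subseteq N(\{v\})$. Pushing $e$ again puts another $\bar a\,\bar v$ on top, which $B_e$ can remove iff $a\cup\{v\}\subseteq N(b)$. After $B_e$ pushes $e\,\bar b$, the whole stack is $\bar a\,\bar v\,\bar b$, and $C$ can empty it iff $a\cup\{v\}\cup b\subseteq N(c)$. These three inclusions say exactly that $a,\{v\},b,c$ are pairwise compatible. Such a quadruple exists iff $G$ has a $k$-clique.
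\end{proof}

The theorem now follows by putting the two sets of rules together.

\begin{reminder}{Theorem~\ref{thm:cfg}}
There is a fixed CFG $\mathcal{G}$ with the following property. If strings of length $n$ can be recognized for $\mathcal{G}$ in $T(n)$ time, then for every $k\geq 3$, a combinatorial reduction solves $k$-Clique on $n$-node graphs in $O\left(T\left(n^{k/3+1}\right)\right)$ time.
\end{reminder}

\begin{proof}
Let $\mathcal{G}$ consist of the rules of Sections~\ref{sec:cfg} and~\ref{sec:all} and the rule $\nt{S}\to\#\,\nt{D}$. A derivation uses this last rule iff the derived string contains $\#$. Run the recognizer on $w$ if $3$ divides $k$, and on $\#P$ otherwise. By Claim~\ref{cl:main} in the first case, and by Lemma~\ref{lem:prog} and Claim~\ref{cl:rest} in the second, it accepts iff $G$ has a $k$-clique. The string is built by plain enumeration in $O(n^{k/3+1})$ time, and its length is at most $Kn^{k/3+1}$ for an integer $K\geq 1$ that depends only on $k$.

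The constant $K$ is harmless even if $T$ grows irregularly. For $n\geq 2kK$, split $V$ into $2kK$ nearly equal parts and apply the reduction to each union of $k$ parts. Every $k$-clique lies in one of these $O(1)$ unions. Each union has at most $n/K$ nodes, so its string has length at most $n^{k/3+1}$. The total time is $O(T(n^{k/3+1}))$.
\end{proof}

\end{document}
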